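\documentclass[aps,pre,amsmath,amsfonts,amssymb,nofootinbib]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\wh}{\widehat}
\newcommand{\hf}{\widehat\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\FF}{{\cal F}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\aav}[1]{\langle\!\langle #1\rangle\!\rangle}
\allowdisplaybreaks

\begin{document}

\title{The shear modulus of glasses beyond infinite dimensions:\\
the $1/d$ correction at all levels of replica symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoshino and Zamponi showed that in infinite spatial dimension the shear modulus of a glass of spheres is the temperature divided by the cage size, and that an analogous identity holds at each level of the hierarchy of glassy states. We derive the complete correction of order $1/d$ to this identity, for hard and soft spheres and for any number of steps of replica symmetry breaking, with no ansatz on the shape of the cage. The correction comes from the geometry of contacts, from non-Gaussian fluctuations of the cage, and from the deformation of the cage under shear. Marginal modes do not make it singular. For hard spheres we evaluate it in the whole stable glass phase: the product of the scaled modulus and cage size is $1-2.25/d$ at the dynamical transition. At the dense end of the Gardner phase the correction is the same at every level of the hierarchy and at every pressure, and the product is $1+(4/\pi-7/6)/d$.
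\end{abstract}

\maketitle

\section{Introduction}

A glass resists shear because its particles are caged. The cage size and the shear modulus are therefore two measures of the same phenomenon, one microscopic and one macroscopic. Both become finite at the glass transition and both are critical at jamming, so a microscopic theory should be able to say how they are related.

For spheres in dimension $d\to\infty$ this question was answered by Yoshino and Zamponi~\cite{YZ14}, on the basis of the full replica symmetry breaking (fullRSB) solution of~\cite{KPZ12,KPUZ13,CKPUZ14}. Let $\mu_i=d\,\wh\mu_i$ be the modulus per particle of a system that can explore the hierarchy of states down to level $i$. Let $\lambda_i$ be the corresponding combination of mean square displacements, defined in Eq.~\eqref{lambda} below. Their result is
\beq\label{YZ}
\beta\wh\mu_i\,\lambda_i=1\qquad(d=\infty).
\eeq
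At the innermost level it reads $\beta\wh\mu_{\rm EA}\Delta_{\rm EA}=1$, where $\Delta_{\rm EA}$ is the cage size.

The theory has since been extended to finite strain~\cite{RUYZ15,RU16,UZ17}, to nonlinear moduli~\cite{BU16} and to dynamics under shear~\cite{AMZ19}. The scaling on the jammed side, left open in~\cite{YZ14}, has also been worked out~\cite{FPSUZ17,PUZ20}. All of these developments are restricted to $d=\infty$ or to fully connected models. The simulations that observe the hierarchy of moduli are, of course, done in low dimension~\cite{NYZ16,JY17}.

Much less is known at finite $d$. Replica calculations of the modulus~\cite{YM10,Yo12,OY13} use a small Gaussian cage, and the general scheme of~\cite{MZ16} also discards non-Gaussian corrections. Real cages are not Gaussian~\cite{CIPZ12}. Their fluctuations at order $1/d$ have been computed for the random Lorentz gas~\cite{BCFHZ22,FBCHZ22} and compared with those of a many-body model~\cite{CHM24}. Ikeda has obtained the related fluctuations of the contact number at glass close packing~\cite{Ik26}. To our knowledge, the first correction to Eq.~\eqref{YZ} has not been derived, even for a simple glass. It is not obvious that it is finite in a marginal phase, since the cage fluctuations of the Lorentz gas diverge at its dynamical transition.

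In this paper we compute the coefficient $c_i$ in
\beq\label{ci}
\beta\wh\mu_i\,\lambda_i=1+\frac{c_i}{d}+O(d^{-2}),
\eeq
where $\wh\mu_i$ and $\lambda_i$ are both those of the $d$-dimensional system. We obtain:
{\it (i)} a general formula for $c_i$ in terms of the $d=\infty$ solution, Eq.~\eqref{main}, which holds for any number of steps of replica symmetry breaking and to which marginal modes give a finite contribution;
{\it (ii)} its explicit form throughout the stable glass phase of hard spheres, Eq.~\eqref{c1RSB}, with $c\simeq-2.25$ at the dynamical transition;
{\it (iii)} the closed form $c_i=4/\pi-7/6$, for all levels $i$, at the dense end of the Gardner phase.
In Appendix~\ref{app:net} the last value is checked by a different calculation, based on the contact network.

The derivation uses the replica method and has the same status as that of Eq.~\eqref{YZ}. It is a systematic expansion within that method, and we do not claim a mathematically rigorous proof.

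\section{The sheared molecular liquid in finite dimension}

\subsection{General formulation}

We consider spheres of diameter $D$ at number density $\rho$, and define $\hf=\rho V_dD^d/d$, with $V_d$ the volume of the unit ball. The potential is $v(r)=\bar v(h)$, with $h=d(r/D-1)$. For hard spheres $e^{-\beta\bar v(h)}$ is the step function $\theta(h)$. We write the formulae for hard spheres, and give the one extra term needed for a soft potential in Sec.~\ref{sec:main}.

Glassy states are described by a liquid of molecules, each made of $m$ replicas of a particle~\cite{Mo95,PZ10}. The displacement of replica $a$ from the center of its molecule is $(D/d)\,\xi_a$. For each Cartesian direction $\nu$, the vector $\xi^\nu=(\xi_1^\nu,\dots,\xi_m^\nu)$ lies in the space $V$ orthogonal to $\one=(1,\dots,1)$. We call $\Pi$ the projector on $V$, and inverses and determinants of matrices with zero row sums are taken on $V$. With $P(\xi)$ the distribution of displacements and $\av{\cdot}$ the average over it, we set
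\beq
q=\frac1d\sum_\nu\xi^\nu(\xi^\nu)^T,\qquad \alpha=\av{q},\qquad
\Delta_{ab}=\alpha_{aa}+\alpha_{bb}-2\alpha_{ab}.
\eeq
Thus $\Delta_{ab}$ is $d/D^2$ times the true mean square displacement between replicas $a$ and $b$.

As in~\cite{YM10,Yo12,YZ14}, replica $a$ receives a simple shear $S(\gamma_a):x^1\mapsto x^1+\gamma_ax^2$. The free energy per particle $F(\gamma)$ is given, up to a constant, by the stationary value over $P$ of
\beq\label{func}
\begin{split}
-\beta F&=-\int d\xi\,P(\xi)\log P(\xi)+\frac12\int d\xi\,d\xi'\,P(\xi)P(\xi')\,U_\gamma(\xi-\xi'),\\
U_\gamma(\eta)&=\rho\int dR\,\Big[\prod_a e^{-\beta v(|S(\gamma_a)(R+D\eta_a/d)|)}-1\Big].
\end{split}
\eeq
The shear modulus matrix is $\mu_{ab}=d\,\wh\mu_{ab}=\partial^2F/\partial\gamma_a\partial\gamma_b$ at $\gamma=0$. A common shift of all the $\gamma_a$ is undone by a volume-preserving change of $R$ and $\xi$, so $\sum_b\mu_{ab}=0$ in every dimension.

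We take three ingredients from the existing theory~\cite{FP99,PZ10,PUZ20}. First, the virial diagrams omitted from Eq.~\eqref{func} are exponentially small in $d$ at fixed $\hf$, so they do not enter a series in $1/d$. In the Mari--Kurchan model they are absent altogether~\cite{MK11}. Second, hopping out of the cage~\cite{CJPZ14,IZ26} is excluded. This means that $P$ is expanded around its peak, and that integrations by parts produce no boundary terms. Third, formulae derived for integer numbers of replicas are continued analytically.

\subsection{Frozen and relaxed response}

At $\gamma=0$ the distribution $P$ is isotropic, and stationarity gives
\beq\label{stat}
\log P(\xi)=\int d\xi'P(\xi')\,U_0(\xi-\xi')+\text{const}.
\eeq
Under strain it becomes $P(1+\chi)$, with $\av{\chi}=0$. We define
\beq
\sigma_a(\xi)=\int d\xi'P(\xi')\,\frac{\partial U_\gamma(\xi-\xi')}{\partial\gamma_a}\Big|_{\gamma=0},\qquad
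({\cal U}\chi)(\xi)=\int d\xi'P(\xi')\,U_0(\xi-\xi')\,\chi(\xi').
\eeq
The second order terms of Eq.~\eqref{func} are then
\beq
-\frac12\av{\chi(1-{\cal U})\chi}+\sum_a\gamma_a\av{\chi\sigma_a}
+\frac14\sum_{ab}\gamma_a\gamma_b\Big\langle\frac{\partial^2U_\gamma}{\partial\gamma_a\partial\gamma_b}\Big\rangle ,
\eeq
where the last average is over both molecules. Eliminating $\chi$ gives
\beq\label{split}
\beta\mu_{ab}=\beta\mu^{\rm fr}_{ab}-\av{\sigma_a(1-{\cal U})^{-1}\sigma_b},\qquad
\beta\mu^{\rm fr}_{ab}=-\frac12\Big\langle\frac{\partial^2U_\gamma}{\partial\gamma_a\partial\gamma_b}\Big\rangle .
\eeq
This follows from Eq.~\eqref{func} with no expansion in $d$. The first term is the response at frozen $P$, and is of order $d$. The second describes the deformation of the cage. We will see that it is of order one, so it could be ignored in~\cite{YZ14} but is needed here.

\subsection{Replicated Mayer function for large $d$}

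Write $|R|=D(1+h/d)$ and $R^\nu=|R|z_\nu/\sqrt d$. For large $d$ the measure $\rho\,dR$ becomes $d\,\hf\,e^hdh$, times the law of independent standard Gaussian variables $z_\nu$. At zero strain the scaled gap in replica $a$ is
\beq\label{gap}
h_a=h+A_{aa}+\frac1{\sqrt d}\sum_\nu z_\nu\eta_a^\nu,\qquad
A=\frac1{2d}\sum_\nu\eta^\nu(\eta^\nu)^T .
\eeq
One recovers the known result~\cite{KPZ12,KPUZ13}
\beq\label{U0}
U_0=-d\,\hf\,\{\FF(A)+O(1/d)\},\qquad
\FF(A)=\int dh\,e^h\,\mathbb E_z\Big(1-\prod_ae^{-\beta\bar v(h_a)}\Big).
\eeq
The remainder is a smooth function of $A$, whose form we will not need.

Let $\partial_a=\partial/\partial h_a$. For an operator $O$ that contains at least one derivative we define
\beq\label{bracket}
[O]=\int dh\,e^h\,\mathbb E_z\,O\prod_ae^{-\beta\bar v(h_a)} .
\eeq
Integration by parts in $h$ shows that a factor $\sum_a\partial_a$ multiplying $O$ can be replaced by $-1$. By Eq.~\eqref{gap}, a variation $\delta A$ inserts in the bracket the operator
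\beq\label{X}
\sum_{ab}\delta A_{ab}\partial_a\partial_b+\sum_a\delta A_{aa}\partial_a=-\frac12\,\partial^TX\partial,\qquad
X_{ab}=\delta A_{aa}+\delta A_{bb}-2\,\delta A_{ab}.
\eeq
Hence $\delta\FF=\frac12[\partial^TX\partial]-\frac18[(\partial^TX\partial)^2]+\cdots$.

At leading order $A=\alpha$ and $-\beta F=\frac d2\{\log\det\alpha-\hf\FF(\alpha)\}$. The saddle point equation is
\beq\label{saddle}
\alpha^{-1}=\hf\,\FF'(\alpha),\qquad\text{that is}\qquad
(\alpha^{-1})_{ab}=-\hf\,[\partial_a\partial_b]\quad(a\ne b).
\eeq
From now on brackets are evaluated at $A=\alpha$. We parametrize variations as $\delta A=\alpha^{1/2}E\,\alpha^{1/2}$, with $E$ a symmetric matrix on $V$, and define a symmetric operator $L$ on such matrices by
\beq\label{L}
\tr(E\,LE)=\frac{\hf}{4}\,[(\partial^TX\partial)^2].
\eeq
The second order variation of $-\beta F$ is $-\frac d4\tr\{E(1-L)E\}$. Thus $1-L$ is the usual stability operator of the $d=\infty$ solution. Stable modes have $L<1$ and marginal modes have $L=1$.

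\section{The shear modulus matrix at order $1/d$}

A direct calculation would require the corrections to $\FF$ and to the saddle point. We avoid both by comparing $\mu^{\rm fr}$ with the Fisher information matrix of the cage,
\beq\label{J}
J_{ab}=\frac1d\sum_\nu\Big\langle\frac{\partial\log P}{\partial\xi_a^\nu}\frac{\partial\log P}{\partial\xi_b^\nu}\Big\rangle
=-\frac1d\sum_\nu\Big\langle\frac{\partial^2U_0}{\partial\eta_a^\nu\,\partial\eta_b^\nu}\Big\rangle .
\eeq
The second expression follows from the first by an integration by parts and Eq.~\eqref{stat}, and holds at any $d$. It relates $J$ to the modulus, while the first expression relates $J$ to $\alpha$.

\subsection{Stress correlations and force correlations}

Let $r_a$ and $n_a$ be the length and direction of $R+D\eta_a/d$. For $a\neq b$ we set $\cos\vartheta=n_a\cdot n_b$ and
\beq
{\cal I}_{ab}\{O\}=\rho\,\Big\langle\int dR\;\beta^2v'(r_a)v'(r_b)\,e^{-\beta\sum_cv(r_c)}\,O\Big\rangle .
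\eeq
Since $\partial r_a/\partial\gamma_a=r_an_a^1n_a^2$, we have $\beta\mu_{ab}^{\rm fr}=-\frac12{\cal I}_{ab}\{r_ar_b\,n_a^1n_a^2n_b^1n_b^2\}$. The weight is isotropic, so we may average over a global rotation. For two symmetric traceless tensors $Y$ and $Y'$, the rotational average of $Y_{12}Y'_{12}$ is $\tr(YY')/\{(d-1)(d+2)\}$. Therefore, exactly,
\beq\label{exact}
\beta\mu^{\rm fr}_{ab}=-\frac12\,{\cal I}_{ab}\Big\{r_ar_b\,\frac{\cos^2\vartheta-1/d}{(d-1)(d+2)}\Big\},\qquad
J_{ab}=-\frac{D^2}{d^3}\,{\cal I}_{ab}\{\cos\vartheta\}.
\eeq
The angle is small. By the law of cosines,
\beq
1-\cos\vartheta=\frac{(D/d)^2|\eta_a-\eta_b|^2-(r_a-r_b)^2}{2r_ar_b}
=\frac{A_{aa}+A_{bb}-2A_{ab}}{d}+O(d^{-2}).
\eeq
Under ${\cal I}_{ab}$ the mean of $A$ is $\alpha+O(1/d)$, so the right hand side can be replaced by $\Delta_{ab}/d$. For hard spheres $r_a=r_b=D$, and the ratio of the two expressions in Eq.~\eqref{exact} gives
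\beq\label{geom}
2\beta\wh\mu^{\rm fr}_{ab}=\Big(1-\frac{2+\Delta_{ab}}d\Big)J_{ab}+O(d^{-2})\qquad(a\ne b).
\eeq

\subsection{Non-Gaussian fluctuations of the cage}

By isotropy $P$ depends only on $q$. Hence $\partial\log P/\partial\xi^\nu=-K(q)\,\xi^\nu$, with $K=-(2/d)\,\partial\log P/\partial q$, and $J=\av{KqK}$. Integration by parts gives $\av{Kq}=\Pi$. We obtain the identity that underlies the Cram\'er--Rao inequality,
\beq\label{CR}
J-\alpha^{-1}=\av{(K-\alpha^{-1})\,q\,(K-\alpha^{-1})}.
\eeq
The right hand side vanishes for a Gaussian cage. It is quadratic in $K-\alpha^{-1}$, so only the leading fluctuation of $K$ is required.

At fixed $\xi$, the matrix $A$ built from $\eta=\xi-\xi'$ has mean $(q+\alpha)/2$ and variance $O(1/d)$. Eqs.~\eqref{stat} and \eqref{U0} then give
\beq\label{logP}
\log P=-d\,\hf\,\FF\Big(\frac{q+\alpha}2\Big)+O(1)+\text{const},\qquad
K=\hf\,\FF'\Big(\frac{q+\alpha}2\Big)+O(1/d).
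\eeq
The Jacobian from $\xi$ to $q$ is $(\det q)^{(d-m)/2}$. The resulting distribution of $q$ is peaked within $O(1/d)$ of its mean $\alpha$, so the true $\alpha$ satisfies Eq.~\eqref{saddle} up to $O(1/d)$. Writing $q=\alpha+\alpha^{1/2}E\,\alpha^{1/2}$ and expanding, we find that $E$ is of order $d^{-1/2}$, with
\beq\label{single}
\text{Prob}(E)\propto\exp\Big(-\frac d4\tr\{E(1-L/2)E\}\Big),\qquad
\alpha^{1/2}(K-\alpha^{-1})\alpha^{1/2}=-\frac12LE+O(1/d).
\eeq
The operator that appears is $1-L/2$, rather than $1-L$, because a fluctuation of one molecule changes only one end of each of its contacts.

Let $E_\ell$ be orthonormal eigenvectors of $L$, with eigenvalues $L_\ell$. The amplitude of $E$ along $E_\ell$ has variance $4/\{d(2-L_\ell)\}$. Inserting this in Eq.~\eqref{CR},
\beq\label{B}
J=\alpha^{-1}+\frac1d\,\alpha^{-1/2}B\,\alpha^{-1/2}+O(d^{-2}),\qquad
B=\sum_\ell g(L_\ell)\,E_\ell^2,\qquad g(x)=\frac{x^2}{2-x}.
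\eeq
Terms of order $d^{-3/2}$ are odd in $E$, and contribute only $O(d^{-2})$ after averaging.

\subsection{Deformation of the cage}

At leading order, the derivative of the gap with respect to the strain is
\beq
\frac{\partial h_a}{\partial\gamma_a}=\Big(z_1+\frac{\eta_a^1}{\sqrt d}\Big)\Big(z_2+\frac{\eta_a^2}{\sqrt d}\Big).
\eeq
By Eq.~\eqref{gap}, Gaussian integration by parts replaces $z_\nu$ with $\sum_b\eta_b^\nu\partial_b/\sqrt d$. Thus
\beq\label{W}
\frac{\partial U_\gamma}{\partial\gamma_a}\Big|_{\gamma=0}=(\eta^1)^TW^a\eta^2+O(1/d),\qquad
W^a_{bc}=\hf\,[\partial_a(\partial_b+\delta_{ab})(\partial_c+\delta_{ac})].
\eeq
The error is $O(1/d)$ despite the prefactor $d$ in $U_\gamma$. Indeed, by reflection symmetry the exact derivative is odd in $\eta^1/\sqrt d$ and odd in $\eta^2/\sqrt d$, so every term of its expansion carries a compensating factor $1/d$. The rule $\sum_a\partial_a=-1$ and Eq.~\eqref{saddle} give
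\beq\label{Wsum}
W^a\one=0,\qquad \sum_aW^a=-\alpha^{-1}.
\eeq

Averaging over $\xi'$ gives $\sigma_a=(\xi^1)^TW^a\xi^2+O(1/d)$, which is odd in both $\xi^1$ and $\xi^2$. On such functions ${\cal U}$ is of order $1/d$. To see this, note that $U_0$ depends on the sign of $\xi'^\nu$ only through the term $-\{\xi^\nu(\xi'^\nu)^T+\xi'^\nu(\xi^\nu)^T\}/2d$ of $A$. A nonzero average requires expanding $U_0=O(d)$ once in this term for $\nu=1$ and once for $\nu=2$, which costs $d^{-2}$.

Finally, at leading order $\xi^1$ and $\xi^2$ are independent, with covariance $\alpha$. The second term of Eq.~\eqref{split} is therefore
\beq\label{Gamma}
\av{\sigma_a(1-{\cal U})^{-1}\sigma_b}=\Gamma_{ab}+O(1/d),\qquad
\Gamma_{ab}=\tr(W^a\alpha\,W^b\alpha).
\eeq

\subsection{The fullRSB structure}
\label{sec:main}

We collect Eqs.~\eqref{split}, \eqref{geom}, \eqref{B} and \eqref{Gamma}, and define $H_{ab}=\Delta_{ab}(\alpha^{-1})_{ab}$:
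\beq\label{matrix}
2\beta\wh\mu=\alpha^{-1}+\frac1d\Big\{\alpha^{-1/2}(B-2)\alpha^{-1/2}-H-2\Gamma\Big\}+O(d^{-2}).
\eeq
This was derived for $a\ne b$. For a hierarchical matrix all rows are equivalent. Each row of $H$ then sums to $\tr(\Delta\alpha^{-1})/m=-2(m-1)/m$, and by Eq.~\eqref{Wsum} each row of $\Gamma$ sums to $(m-1)/m$. The right hand side of Eq.~\eqref{matrix} has zero row sums, like $\wh\mu$, so the equation also holds on the diagonal.

For a soft potential the only change is the factor $r_ar_b/D^2\simeq1+(h_a+h_b)/d$ in Eq.~\eqref{exact}. It adds $-\hf\,[(h_a+h_b)\partial_a\partial_b]$ to the off-diagonal entries inside the braces, and the diagonal is again fixed by the row sums.

Consider now a $k$RSB matrix with block sizes $m_0=m,m_1,\dots,m_k=1$ and entries $\Delta_1,\dots,\Delta_k=\Delta_{\rm EA}$. Let $V_i$ be the space of vectors that are constant on blocks of size $m_i$ and sum to zero on blocks of size $m_{i-1}$. We call $\Pi_i$ its projector and $N_i=m/m_i-m/m_{i-1}$ its dimension. Then
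\beq\label{lambda}
\alpha=\frac12\sum_{i=1}^k\lambda_i\Pi_i,\qquad
\lambda_i=\Delta_k+\sum_{j=i}^{k-1}m_j(\Delta_j-\Delta_{j+1}).
\eeq
In the notation of~\cite{YZ14}, $\lambda_i=m\wh\gamma_i$, which becomes $m\gamma(y)$ in the fullRSB limit $k\to\infty$.

We denote by $Y_i$ the eigenvalue of a hierarchical matrix $Y$ on $V_i$. It is shown in~\cite[Sec.~III]{YZ14}, by an argument that does not involve $d$, that $\wh\mu_i$ is the modulus of a system that explores the states down to level $i$. Projecting Eq.~\eqref{matrix} on $V_i$, we obtain Eq.~\eqref{ci} with
\beq\label{main}
\boxed{\;c_i=B_i-2-\lambda_i\Big(\frac{H_i}2+\Gamma_i\Big),\qquad
B_i=\frac1{N_i}\operatorname{Tr}\Big(\frac{L^2}{2-L}\,{\cal P}_i\Big).\;}
\eeq
Here ${\cal P}_iE=(\Pi_iE+E\Pi_i)/2$, and $\operatorname{Tr}$ is the trace over symmetric matrices on $V$.

Eq.~\eqref{main} is our main result. It involves only the brackets with up to four derivatives, which belong to the $d=\infty$ theory. The only operator to be inverted is $2-L$, and this is invertible for any stable or marginal solution. A marginal mode has $g(1)=1$. The relation between modulus and displacements therefore receives no singular correction from the zero modes of the dynamical transition or of the Gardner phase.

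\section{Predictions for hard spheres}

\subsection{Explicit form of the vertices}

Let $C=\Delta_1\one\one^T-\Delta$. This matrix is block diagonal with blocks of size $m_1$. Its eigenvalues are $\lambda_i$ on $V_i$ and $\lambda_1$ on $\one$, so
\beq\label{C}
\alpha^{-1}=2C^{-1}-\frac{2}{m\lambda_1}\one\one^T .
\eeq
By Eq.~\eqref{X}, the average $\mathbb E_z$ acts inside a bracket as $e^{-\partial^T\Delta\partial/2}=e^{-\Delta_1/2}e^{\partial^TC\partial/2}$. We therefore introduce
\beq
G(h_1,\dots,h_m)=e^{\partial^TC\partial/2}\prod_a\theta(h_a),\qquad G(h,\dots,h)=e^{mf(h)} .
\eeq
The function $G$ is a Gaussian orthant probability that factorizes over the blocks, and $f$ is given by the usual Parisi recursion~\cite{CKPUZ14}.

At $h_a=h$ the gradient of $\log G$ is $f'\one$. Its higher derivative tensors, which we call $\kappa_2,\kappa_3,\kappa_4$, vanish unless all indices lie in one block, and their entries do not depend on $m$. We set
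\beq
\aav{\,\cdot\,}=\frac{\hf}2\,e^{-\Delta_1/2}\int dh\,e^{h+mf(h)}(\,\cdot\,).
\eeq
For $a$ and $b$ in different blocks, Eq.~\eqref{saddle} becomes
\beq\label{saddle2}
m\lambda_1\aav{f'^2}=1 .
\eeq
Expanding moments in cumulants in Eq.~\eqref{L}, and using $\delta A=-\Pi X\Pi/2$ with Eq.~\eqref{C}, we find
\begin{align}
\tr(E\,LE)&=\frac12\Big\langle\!\Big\langle\big(f'^2\,\one^TX\one+\tr X\kappa_2\big)^2+4f'^2\,\one^TX\kappa_2X\one+2\tr(X\kappa_2X\kappa_2)\nonumber\\
&\hskip50pt+4f'\kappa_3(X\one,X)+\kappa_4(X,X)\Big\rangle\!\Big\rangle,\label{form}\\
\tr E^2&=\tr(XC^{-1}XC^{-1})-\frac{2}{m\lambda_1}\one^TXC^{-1}X\one+\frac{(\one^TX\one)^2}{m^2\lambda_1^2}.\label{norm}
\end{align}
Similarly, for a unit vector $\omega\in V_i$ we set $W^\omega=\sum_a\omega_aW^a$, so that $\Gamma_i=\tr(W^\omega\alpha W^\omega\alpha)$. For $b\ne c$,
\beq\label{Womega}
W^\omega_{bc}=2\aav{f'(\kappa_2\omega)_b+f'(\kappa_2\omega)_c+\kappa_3(\omega)_{bc}}-(\omega_b+\omega_c)(\alpha^{-1})_{bc},
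\eeq
and the diagonal follows from $W^\omega\one=0$.

\subsection{The stable glass}

In the 1RSB phase $k=1$, and in this subsection and the next $\Delta$ denotes the number $\Delta_1=\lambda_1$. Then $f=\log\Phi(t)$, where $t=h/\sqrt\Delta$ and $\Phi$ is the standard normal distribution function. Let $\psi=\Phi'/\Phi$ and $u=t+\psi$, so that $\psi'=-\psi u$. An overline denotes the normalized average with weight $w(t)=e^{\sqrt\Delta\,t}\,\Phi^m\psi^2$. By Eq.~\eqref{saddle2}, $\aav{f'^2O}=\overline O/(m\Delta)$. Only two averages will be needed,
\beq\label{M}
M_1=\overline{\psi},\qquad M_2=\overline{\psi u}.
\eeq
Indeed $w'/w=\sqrt\Delta+m\psi-2u$, and the vanishing of the integrals of $w'$, $(w\psi)'$ and $(wu)'$ gives
\beq\label{ibp}
2\overline u=\sqrt\Delta+mM_1,\qquad
m\overline{\psi^2}=3M_2-\sqrt\Delta M_1,\qquad
2\overline{u^2}=1+\sqrt\Delta\,\overline u-(1-m)M_2 .
\eeq

The tensors $\kappa_j$ are diagonal and $X_{aa}=0$, so Eq.~\eqref{form} reduces to
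\beq
m\Delta^2\tr(E\,LE)=\overline{u^2}\,\tr X^2-2M_2|X\one|^2+\tfrac12\overline{\psi^2}\,(\one^TX\one)^2 .
\eeq
There are three eigenspaces. The replicon has $X\one=0$ and dimension $m(m-3)/2$. The anomalous space has $X_{a\ne b}=\omega_a+\omega_b$ and dimension $m-1$. The longitudinal mode has $X_{a\neq b}=1$. Dividing by Eq.~\eqref{norm} and using Eq.~\eqref{ibp}, the eigenvalues are
\beq\label{eig}
\begin{split}
L_R&=\frac1{2m}\Big\{1+\frac{\Delta+m\sqrt\Delta M_1}{2}-(1-m)M_2\Big\},\\
L_A&=\frac m2L_R+\frac{2-m}2M_2,\qquad
L_L=mL_R+\frac{1-m}2\big(M_2+\sqrt\Delta M_1\big).
\end{split}
\eeq
In the stable phase $L_R\le1$ and $L_L\le1$. Since $0<\psi u<1$, we also have $L_A\le1$ for $0<m\le1$.

Eq.~\eqref{Womega} gives $W^\omega=-\Delta^{-3/2}(\sqrt\Delta-mM_1)\,\Pi\diag(\omega)\Pi$. The trace of the square of $\Pi\diag(\omega)\Pi$ is $1-2/m$, and $H_1=2/m$. Hence $\beta\wh\mu_{\rm EA}\Delta=1+c/d+O(d^{-2})$, with
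\beq\label{c1RSB}
c=g(L_A)+\frac{m-2}2\,g(L_R)+\frac{g(L_L)-g(L_R)}{m-1}-2-\frac\Delta m+\frac{2-m}{4m}\big(\sqrt\Delta-mM_1\big)^2 .
\eeq

\subsection{The equilibrium glass and the dynamical transition}

The equilibrium glass corresponds to $m\to1$. Then $L_L=L_R=\frac12+\frac14(\Delta+\sqrt\Delta M_1)$, and Eq.~\eqref{c1RSB} becomes
\beq\label{ceq}
c=g\Big(\frac{L_R+M_2}2\Big)-\frac{g(L_R)}2+g'(L_R)\Big(L_R-\frac{M_2+\sqrt\Delta M_1}2\Big)-2-\Delta+\frac{(\sqrt\Delta-M_1)^2}4 .
\eeq
At the dynamical transition $L_R=1$, that is $\sqrt\Delta M_1=2-\Delta$. Using $g(1)=1$ and $g'(1)=3$,
\beq\label{cd}
c_{\rm d}=\frac{(1+M_2)^2}{2(3-M_2)}+\frac32(\Delta_{\rm d}-M_2)+\frac1{\Delta_{\rm d}}-\frac92 .
\eeq

The known cage size at the transition is $\Delta_{\rm d}\simeq1.1534$~\cite{PZ10,PUZ20}. The integrands in Eq.~\eqref{M} are smooth and nearly Gaussian, and can be summed by hand from normal tables with the trapezoidal rule at unit step. This gives $M_1\simeq0.7883$ and $M_2\simeq0.5738$. As a check of the accuracy, $\sqrt{\Delta_{\rm d}}M_1$ and $2-\Delta_{\rm d}$ both equal $0.8466$. The jumps of the modulus and of the inverse cage size are therefore related by
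\beq
\beta\wh\mu_{\rm d}\,\Delta_{\rm d}\simeq1-\frac{2.25}{d}.
\eeq
At high density along the equilibrium line, $\Delta\to0$ and $L_R\to1/2$. The same rule gives $M_1\simeq1.319$ and $M_2\simeq0.722$, hence $c\simeq-1.27$.

\subsection{The Gardner phase at high density}
\label{sec:dense}

At high density the Gardner transition occurs at $m\propto\hf^{-2}$, and $1/m$ is proportional to the pressure at given density~\cite{KPUZ13,CKPUZ14}. We therefore take $\hf\to\infty$ at fixed $m\hf^2$, which keeps the ratio of the pressure to the Gardner pressure fixed. Jamming is approached for $m\hf^2\to0$. The number of steps $k$ is arbitrary.

We call the set of $m_1,\dots,m_k$ and of the ratios $\lambda_i/\lambda_1$ the \emph{shape} of the hierarchy. We first hold the shape fixed, and check below that this is the scaling of the solution.

When all the $h_a$ are close to a large negative value, Laplace's method gives, with $\mathbf h=(h_a)$,
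\beq
\log G\simeq-\frac12\mathbf h^TC^{-1}\mathbf h-\frac12\log\det(2\pi C)-\sum_a\log(-C^{-1}\mathbf h)_a .
\eeq
In units where $\lambda_1=1$ this means that, for $h\to-\infty$,
\beq\label{tails}
f'=|h|+O(|h|^{-1}),\qquad \kappa_2=-C^{-1}+O(h^{-2}),\qquad \kappa_3=O(|h|^{-3}),\qquad\kappa_4=O(h^{-4}).
\eeq
All these quantities decay rapidly for $h\to+\infty$.

For small $m$, Eq.~\eqref{saddle2} is dominated by the tail $h=-\tau\sqrt{\lambda_1/m}$ with $\tau>0$ of order one. It gives $\lambda_1/m\simeq8/(\pi\hf^2)$, which tends to zero. The weight in $\aav{\cdot}$ then becomes $\sqrt{2/\pi}\,e^{-\tau^2/2}d\tau$. Its total mass is one, which expresses isostaticity. The region $|h|\lesssim\sqrt{\lambda_1}$ has weight $O(\sqrt m)$. In the units of Eq.~\eqref{tails} we obtain
\beq\label{limits}
\begin{gathered}
m^2\aav{f'^4}\to3,\qquad m\aav{f'^2\kappa_2}\to-C^{-1},\qquad \aav{\kappa_2\otimes\kappa_2}\to C^{-1}\otimes C^{-1},\\
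\sqrt m\,\aav{f'\kappa_2}\to-\sqrt{2/\pi}\;C^{-1},\qquad
\aav{\kappa_3},\ \aav{f'\kappa_3},\ \aav{\kappa_4}=O(\sqrt m).
\end{gathered}
\eeq

To check the scaling of the shape, let $\Lambda=m^{-1}\sum_{i\ge2}N_i\log(\lambda_i/\lambda_1)$. Then $\log\det\alpha=(m-1)\log(\lambda_1/2)+m\Lambda$. With $t=h/\sqrt{\lambda_1}$, the integral $I=\int dt\,\{f-\log\Phi(t)+\frac12\Lambda\,\theta(-t)\}$ converges and depends only on the shape. Keeping the factor $e^h$ to first order gives $\aav{\theta(-h)}\simeq1+4/(\pi\hf)$. Since $\FF=e^{-\Delta_1/2}\int dh\,e^h(1-e^{mf})$, the shape-dependent part of $\log\det\alpha-\hf\FF$ is, at leading order,
\beq
\frac{4m}{\pi\hf}\Big\{\frac{\Delta_1}{\lambda_1}-\Lambda+\sqrt{\frac{\pi m\hf^2}2}\;I\Big\}.
\eeq
The stationary shape thus depends only on $m\hf^2$, as assumed. We will not need to know it.

We now evaluate the three terms of Eq.~\eqref{main}. Inserting the limits \eqref{limits} in Eq.~\eqref{form} and comparing with Eq.~\eqref{norm}, we find
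\beq\label{L0}
\tr(E\,LE)\to\tr E^2+\frac12\Big(\frac{\one^TX\one}{m\lambda_1}-\tr XC^{-1}\Big)^2=\tr E^2+\frac12(\tr E)^2 .
\eeq
The hierarchy has dropped out of this expression. Every traceless $E$ has $L=1$, and $E=\Pi$ has $L=(m+1)/2$. A complete orthonormal set of symmetric matrices on $V$ satisfies $\sum_\ell E_\ell^2=(m/2)\Pi$. Therefore, for all $i$,
\beq\label{56}
B_i\to\lim_{m\to0}\Big\{\frac m2\,g(1)+\frac{g(\frac{m+1}2)-g(1)}{m-1}\Big\}=1-\frac16=\frac56 .
\eeq
For $i\ge2$ the definition of $B_i$ contains a division by $N_i=O(m)$. We show in Appendix~\ref{app:reg} that this does not amplify the corrections to Eq.~\eqref{limits}.

Next, Eqs.~\eqref{C}, \eqref{Womega} and \eqref{limits} give, in the original units,
\beq
W^\omega=\zeta\,(\omega\one^T+\one\omega^T)+Y,\qquad
\zeta\simeq-\frac{2\sqrt{2/\pi}}{\lambda_i\sqrt{m\lambda_1}},
\eeq
where $Y$ is block diagonal and of order $m\zeta$. The last term of Eq.~\eqref{Womega} changes $\zeta$ only by a relative amount of order $\sqrt{\lambda_1/m}\to0$.

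The condition $W^\omega\one=0$ implies $Y\one=-m\zeta\omega$. It also allows us to replace $\alpha$ by $C/2$ in $\Gamma_i$. Hence
\beq\label{4pi}
\Gamma_i=\frac14\Big\{2m\zeta^2\lambda_1\lambda_i+4\zeta\lambda_1\lambda_i\,\omega^TY\one+\tr(YCYC)\Big\}
\simeq-\frac12m\zeta^2\lambda_1\lambda_i=-\frac4{\pi\lambda_i},
\eeq
because the term quadratic in $Y$ is smaller than the others by a factor $m$.

Finally, Eq.~\eqref{C} gives $H_i=2\lambda_i/(m\lambda_1)+O(1)$, so $\lambda_iH_i=O(\lambda_1/m)\to0$. Adding the contributions, $c_i\to5/6-2+4/\pi$, that is
\beq\label{dense}
\boxed{\;\beta\wh\mu_i\,\lambda_i=1+\frac1d\Big(\frac4\pi-\frac76\Big)+\cdots\simeq1+\frac{0.107}d\;}
\eeq
for every level $i$. The result does not depend on $k$, on the shape, or on $m\hf^2$. It therefore holds in the fullRSB limit and arbitrarily close to jamming, when these limits are taken last.

Eq.~\eqref{dense} has two consequences. First, the ratio of any two moduli of the hierarchy, $\wh\mu_i/\wh\mu_j=\lambda_j/\lambda_i$, receives no correction at order $1/d$ in this regime. This includes the ratio of the intra-state and metabasin moduli. Second, the correction to the amplitude is small because of a near cancellation. Contact geometry alone would give $-2/d$, and the two cage effects together reverse the sign.

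\section{Conclusions}

We have extended the relation of Yoshino and Zamponi between shear modulus and mean square displacement to first order in $1/d$. The result, Eq.~\eqref{main}, holds at every level of the hierarchy of states. It was obtained by expressing the modulus through the Fisher information of the cage, which removes the need to compute the shift of the saddle point. Marginal modes give a finite contribution because a single cage fluctuates with the operator $1-L/2$, whereas collective stability is governed by $1-L$.

For hard spheres, the equilibrium glass is softer than Eq.~\eqref{YZ} would predict from its cage size, both at the dynamical transition ($c\simeq-2.25$) and at high density ($c\simeq-1.27$). A dense marginal glass is slightly stiffer ($c\simeq0.107$). These predictions contain no adjustable parameter and relate two directly measurable quantities. The Mari--Kurchan model in varying dimension would provide the cleanest test.

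Some questions remain open. In the Gardner phase at general density, evaluating Eq.~\eqref{main} requires the numerical solution of the $k$RSB equations, which we have not carried out. We have not studied the jamming limit at fixed density, and we make no claim about a $1/d$ shift of the jamming exponents. Lastly, phonons, hopping and higher virial diagrams lie beyond all orders in $1/d$, and they may well matter in $d=2,3$.

\appendix

\section{Regularity of the limit $m\to0$}
\label{app:reg}

We work in units where $\lambda_1=1$. Regard $m^2\aav{f'^4}$, $m\aav{f'^2\kappa_2}$, $\aav{\kappa_2\otimes\kappa_2}$, $\aav{f'\kappa_3}$ and $\aav{\kappa_4}$ as parameters independent of $m$, close to their limits. Then $B_i$ is a rational function of $m$ and of these parameters. We show that it has no pole at $m=0$. It is then jointly continuous, which justifies Eq.~\eqref{56}.

The operator $L$ is block diagonalized by the symmetry of the hierarchy~\cite{TDK94}. In the replicon sectors $X\one=0$, so Eqs.~\eqref{form} and \eqref{norm} contain no power of $1/m$, and $L$ is a finite number.

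The remaining sectors are labeled by $s=0,\dots,k$ and have multiplicity $N_s$, with $N_0=1$. Take a unit vector $\omega\in V_s$, or $\omega=\one/\sqrt m$ for $s=0$. The sector is spanned by the symmetric parts $E^{(j)}$ of
\beq
\Pi_j\diag(\omega)\,\Pi_{\max(j,s)},\qquad j=1,\dots,k .
\eeq
These matrices are mutually orthogonal and are eigenvectors of every ${\cal P}_i$. All multiplicities, including those of the replicon sectors, are proportional to $m$, except $N_0=1$ and $N_1=-1+m/m_1$.

For $j\ge2$ the entries of $\Pi_j$ do not depend on $m$. Using $(X\one)_a=m\,\delta A_{aa}+\tr\delta A$, we get $\tr(E^{(j)})^2=O(1)$ and $X^{(j)}\one=O(m)\,\omega$. The projector $\Pi_1$ contains the term $-\one\one^T/m$, which cancels from $X$ but not from the norm. Thus $\tr(E^{(1)})^2$ is of order $1/m$, while $X^{(1)}\one=O(1)\,\omega$. After normalizing the basis, Eq.~\eqref{form} gives in every sector
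\beq
L_{11}=O(1),\qquad L_{1j}=O(\sqrt m),\qquad L_{jl}=O(1)\qquad(j,l\ge2).
\eeq
It follows that $B_1$ is regular. It also follows that the sectors whose multiplicity is proportional to $m$ contribute regularly to every $B_i$.

For $i\ge2$ it remains to examine the sectors $s=0$ and $s=1$, which contribute
\beq\label{diff}
\frac{g(L^{(0)})_{ii}+N_1\,g(L^{(1)})_{ii}}{N_i}.
\eeq
For $j,l\ge2$, all terms of Eq.~\eqref{form} are $O(m)$ except $2\tr(X\kappa_2X\kappa_2)+\kappa_4(X,X)$. In both sectors $\omega$ takes a constant value $\omega_{\cal B}$ on each block ${\cal B}$, so the terms that involve a single block are identical.

The terms that involve two blocks are proportional to $\sum_{{\cal B}\ne{\cal B}'}(\omega_{\cal B}+\omega_{{\cal B}'})^2$. This equals $4(m/m_1-1)\sum\omega_{\cal B}^2$ for $s=0$ and $2(m/m_1-2)\sum\omega_{\cal B}^2$ for $s=1$, and the two agree at $m=0$. Hence $L^{(0)}_{jl}-L^{(1)}_{jl}=O(m)$.

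The coupling to the first basis vector enters $g(L)_{ii}$ only through products $L_{j1}L_{1l}=O(m)$. The numerator of Eq.~\eqref{diff} is therefore $O(m)$ for all values of the parameters, and there is no pole.

\section{Alternative derivation from the contact network}
\label{app:net}

Here we recover the intra-state value in Eq.~\eqref{dense} by a cavity argument on a tree-like isostatic network, of the kind studied in~\cite{BPPS18}. It is a check, and the main text does not rely on it. We set $\beta=1$.

If $\mathsf M_{ee'}$ is the response of the force on contact $e$ to a change in length of contact $e'$, the orientation-averaged modulus is
\beq\label{net}
\mu=\frac{D^2}{(d-1)(d+2)}\,\frac1N\sum_{ee'}\mathsf M_{ee'}\Big\{(n_e\cdot n_{e'})^2-\frac1d\Big\},
\eeq
where $N$ is the number of particles. Let $\mathsf G$ be the $d\times d$ covariance of the position of a particle, and let $g_0$ be the mean of $\tr\mathsf G/d$. Then $\Delta_{\rm EA}=2d^2g_0/D^2$.

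For a particle with $z$ contacts, $\mathsf G^{-1}\simeq\sum_en_en_e^T/g_0$. The Marchenko--Pastur law gives $\tr\mathsf G/d=g_0\,d/(z-d)$ and, at $z=2d$, $\tr\mathsf G^2/d=2g_0^2$. The variance of $z$ is $4d/3$, which is the large wave number limit of the contact number structure factor of~\cite[Eq.~(91)]{Ik26} at isostaticity. For a random unit vector $n$, the relative variance of $n^T\mathsf Gn$ is therefore $4/(3d)+2/d$. The compliance $s=n^T(\mathsf G+\mathsf G')n$ of two independent cavity particles has half this relative variance, namely $5/(3d)$.

Joining two particles with initial overlap $x$ costs a free energy $x^2/2s$. In the ensemble with $m$ replicas, a contact therefore has weight $\int_0^\infty dx\,e^{-mx^2/2s}\propto\sqrt s$. Since $\mathsf M_{ee}=1/s$, its mean over contacts is
\beq
\frac{\mathbb E\,s^{-1/2}}{\mathbb E\,s^{1/2}}\simeq\frac1{2g_0}\Big(1+\frac12\cdot\frac5{3d}\Big).
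\eeq
With $d$ contacts per particle, the diagonal terms of Eq.~\eqref{net} give $\wh\mu\,\Delta_{\rm EA}\simeq\frac d{d+2}\big(1+\frac5{6d}\big)$. This reproduces Eq.~\eqref{56}.

Two contacts $n$ and $n'$ on the same particle have a $2\times2$ compliance matrix $\mathsf S$, with diagonal entries close to $s=2g_0$ and off-diagonal entry $\epsilon=n^T\mathsf Gn'$. Both forces must be positive, so the pair has weight
\beq
\det\mathsf S\int_{\mathsf f>0}d^2\mathsf f\;e^{-m\,\mathsf f^T\mathsf S\mathsf f/2}\ \propto\ 1-\frac{2\epsilon}{\pi s}+O(\epsilon^2),
\eeq
while $\mathsf M_{ee'}=(\mathsf S^{-1})_{12}\simeq-\epsilon/s^2$. Terms odd in $n'$ average to zero, and Wick's theorem gives $\mathbb E\,\epsilon^2\{(n\cdot n')^2-1/d\}\simeq2g_0^2/d^2$. The $4d^2$ ordered pairs on a particle thus contribute
\beq
4d^2\,\frac{2}{\pi(2g_0)^3}\,\frac{2g_0^2}{d^2}=\frac2{\pi g_0}
\eeq
to the sum in Eq.~\eqref{net}, compared with $d/(2g_0)$ from the diagonal terms. The ratio is $4/(\pi d)$, in agreement with Eq.~\eqref{4pi}. In this language the cage deformation term comes from force balance, which favors contacts on opposite sides of a particle.

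\end{document}
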